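\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\def\bR{\mathbb{R}}\def\bK{\mathbb{K}}\def\bH{\mathbb{H}}\def\bL{\mathbb{L}}\def\bP{\mathbb{P}}
\def\cN{\mathcal{N}}\def\cF{\mathcal{F}}\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cX{\mathcal{X}}
\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sM{\mathsf{M}}
\def\sX{\mathsf{X}}\def\sY{\mathsf{Y}}\def\sZ{\mathsf{Z}}\def\sr{\mathsf{r}}
\def\ph{\varphi}\def\eps{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\tr{\operatorname{tr}}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
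\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Exponential Decay Rate of Excitations for Trapped BEC in the Gross-Pitaevskii Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In low energy states of a trapped Bose gas in the Gross-Pitaevskii regime, the number of particles outside the condensate is known to have a bounded exponential moment of some small order $\kappa$ \cite{BBR}. We find the exact range of $\kappa$. The bound holds for all $\kappa<\kappa_c$, where $\kappa_c$ is an explicit constant from Bogoliubov theory, and it fails for all $\kappa\geq\kappa_c$. In the ground state, we compute the limit of the moment generating function on the whole range.
\end{abstract}

\section{Introduction and Main Result}

\subsection{Introduction}

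Even at zero temperature, interactions push some particles out of a Bose-Einstein condensate. Bogoliubov theory predicts the distribution of their number, and in particular the rate at which its tail decays. The theory is an expansion around the condensate, so it has no evident validity once a finite fraction of the particles is excited. Exponential moments are sensitive to exactly such configurations. We show that the predicted rate nevertheless governs the many-body problem, uniformly in the number of particles.

We study $N$ bosons with Hamiltonian
\[ H_N=\sum_{j=1}^N\big(-\Delta_{x_j}+V_{\rm ext}(x_j)\big)+\sum_{i<j}N^2V(N(x_i-x_j)) \]
on $L^2_s(\bR^{3N})$, and we write $E_N$ for its ground state energy. Let $f$ solve $(-2\Delta+V)f=0$ with $f\to1$ at infinity. The scattering length $\mathfrak a$ is given by $g:=8\pi\mathfrak a=\int Vf$. By \cite{LSY}, $E_N/N$ converges to the minimum $e_{\rm GP}$ of the Gross-Pitaevskii functional
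\[ \cE_{\rm GP}(u)=\int\Big(|\nabla u|^2+V_{\rm ext}|u|^2+\frac g2|u|^4\Big),\qquad\|u\|=1. \]
Let $\ph>0$ be the minimizer, $P=|\ph\ra\la\ph|$ and $Q=1-P$. The excitations are counted by $\cN_\perp=\sum_iQ_i$.

Lieb and Seiringer \cite{LS} proved that $\la\cN_\perp\ra=o(N)$ in the ground state. This was improved to $O(1)$ in \cite{NNRT,BSS1}. Bogoliubov's excitation spectrum was derived in \cite{NT,BSS2}, following \cite{BBCS} for the torus. Exponential decay of the distribution of $\cN_\perp$ was shown for trapped mean field systems in \cite{MP}. In the Gross-Pitaevskii regime it is due to Nam and Rademacher \cite{NR} on the torus, and to Behrmann, Brennecke and Rademacher \cite{BBR} in a trap. Both papers bound $\la e^{\kappa\cN_\perp}\ra$ for sufficiently small $\kappa$.

\subsection{Main Result}

We keep the hypotheses of \cite{BBR} and exclude the ideal gas.

\begin{assumption}\label{ass}
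\begin{enumerate}
\item[(i)] $0\leq V\in L^3(\bR^3)$ is radial, has compact support and is not zero.
\item[(ii)] $V_{\rm ext}\in C^1(\bR^3)$ tends to $+\infty$ at infinity, its gradient grows at most exponentially, and $V_{\rm ext}(x+y)\leq C(V_{\rm ext}(x)+C)(V_{\rm ext}(y)+C)$ for some $C>0$.
\end{enumerate}
\end{assumption}

Let $\mu=e_{\rm GP}+\frac g2\int\ph^4$ and $D=-\Delta+V_{\rm ext}+g\ph^2-\mu$. Then $D\ph=0$, and $D$ is strictly positive on $\mathfrak h_+=QL^2(\bR^3)$. On $\mathfrak h_+$ we define the operators of Bogoliubov theory (cf.\ \cite{GS,NT}),
\[ K=gQ\ph^2Q,\quad E_\infty=\big(D^{1/2}(D+2K)D^{1/2}\big)^{1/2},\quad M=D^{-1/2}E_\infty D^{-1/2},\quad t=\frac{M-1}{M+1}. \]
The operator $t$ is compact, non-negative and non-zero (see Appendix \ref{app}). We denote its eigenvalues by $1>t_1\geq t_2\geq\dots$ and set
\[ \kappa_c=-\log t_1=\log\frac{\|M\|+1}{\|M\|-1}. \]

\begin{theorem}\label{thm}
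Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] For every $\zeta>0$ and every $\kappa<\kappa_c$ there is a constant $C$ such that
\[ \la\psi_N,e^{\kappa\cN_\perp}\psi_N\ra\leq C \]
for all $N$ and all normalized $\psi_N={\bf 1}_{(-\infty,E_N+\zeta]}(H_N)\psi_N$.
\item[(ii)] If $\psi_N$ is the normalized ground state of $H_N$, then
\[ \lim_{N\to\infty}\la\psi_N,e^{\kappa\cN_\perp}\psi_N\ra=
\begin{cases}\displaystyle\prod_{j\geq1}\Big(\frac{1-t_j^2}{1-e^{2\kappa}t_j^2}\Big)^{1/2}<\infty&\text{if }\kappa<\kappa_c,\\ +\infty&\text{if }\kappa\geq\kappa_c.\end{cases} \]
\end{enumerate}
\end{theorem}

\begin{remark}[Earlier results]
Part (i) extends \cite[Theorem 1.2]{BBR} from small $\kappa$ to the largest possible range. On the torus, Rademacher \cite{R} found the limit of the generating function for small $|\kappa|$. Coudreuse, Rademacher and Tse \cite{CRT} then determined the law and the tail of the particle number in the limiting quasi-free state. The trapped analogue of \cite{R} is left open in \cite{BBR}, and part (ii) provides it for all $\kappa$. To our knowledge, the optimal range for bounds that are uniform in $N$ was not known on the torus either.
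\end{remark}

\begin{remark}[Large deviations]
By (i), the probability of finding at least $n$ excitations is at most $Ce^{-\kappa n}$ for every $\kappa<\kappa_c$. This holds for all $n\leq N$, including $n$ proportional to $N$. By (ii), the ground state law of $\cN_\perp$ converges to that of a sum of independent variables, one for each $t_j$. The first of them alone has a tail of rate $\kappa_c$. Hence
\[ \lim_{n\to\infty}\frac1n\log\lim_{N\to\infty}\la\psi_N,{\bf 1}(\cN_\perp\geq n)\psi_N\ra=-\kappa_c. \]
\end{remark}

\begin{remark}[Method]
Like the arguments of \cite{NR,BBR}, ours is an estimate of Agmon type \cite{Ag}. The main new point is the choice of weight. We replace $e^{\kappa\cN_\perp}$ by $G^{\otimes N}$ and maximize the expectation over a convex family of one-body operators $G$. Maximality yields a substitute for the pointwise bound $|u|\leq\ph$, and this bound allows the quadratic theory to control macroscopic deviations.

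Several tools are borrowed. The quantum de Finetti theorem was applied to the Gross-Pitaevskii limit in \cite{NRS}. Reading off correlations from the Schr\"odinger equation is in the spirit of \cite{ESY}, and eliminating high momentum pairs is in the spirit of \cite{Br}. We also use the excitation map of \cite{LNSS}, the Dyson-Maleev representation \cite{Dy}, and the quadratic renormalization of \cite{BOS} with the kernel of \cite{NT}.
\end{remark}

\begin{remark}[Scope]
The interaction may be arbitrarily strong, but the proof does not cover hard cores. It gives no rate of convergence in (ii).
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:mf} constructs the weights at the level of mean field theory. Section \ref{sec:main} states three many-body propositions and deduces Theorem \ref{thm} from them. They are proved in Section \ref{sec:an}. Appendix \ref{app} lists the known results that we use.

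Throughout, $\|u\|_D^2=\la u,(D+1)u\ra$, and $\phi_0=\ph,\phi_1,\dots$ is a real orthonormal eigenbasis of $D$. For $L\geq1$ we write $\Pi={\bf 1}(D\leq L)$ and $\Pi^\perp=1-\Pi$. We fix a smooth radial function $0\leq\vartheta\leq1$, equal to one on $B_{1/2}$ and supported in $B_1$, and set $\vartheta_r=\vartheta(\cdot/r)$. The operator $\Gamma(G)$ acts as $G^{\otimes n}$ on $n$ particles.

\section{Exponential Weights in Mean Field Theory}\label{sec:mf}

Let $G=T^*T$. If $\psi$ is an eigenfunction of $H_N$, then $\Gamma(T)\psi$ is an eigenfunction of $\Gamma(T)H_N\Gamma(T)^{-1}$. Mean field theory assigns to this operator, in the state $z^{\otimes N}$, the complex energy $N(e_{\rm GP}+\cE(u,Gu))$, where $u=T^{-1}z$ and
\[ \cE(u,v)=\la v,Du\ra+\frac g2\int(\bar vu-\ph^2)^2. \]
We look for weights that make the real part of $\cE$ positive. The starting point is
\be\label{eq:reE} \Re\cE(u,v)\geq\Re\la v,Du\ra-\frac g2\|\Im(\bar vu)\|^2. \ee

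\begin{definition}
A real self-adjoint operator $A\geq1$ on $\mathfrak h_+$ is \emph{admissible} if $A-c_A=\Pi(A-c_A)\Pi$ for some $L$ and some constant $c_A\geq1$, and if for some $\delta>0$
\be\label{eq:adm} \Re\la A\xi,D\xi\ra\geq\frac g2\|\ph(A-1)\xi\|^2+\delta\|\xi\|_D^2\qquad(\xi\in\mathfrak h_+). \ee
We write $\Theta_A=P+QAQ$.
\end{definition}

The identity is admissible. If $A$ is admissible, then so is $e^\tau A$ for all small $\tau\geq0$.

\begin{lemma}\label{lm:adm}
For every $\kappa<\kappa_c$ there is an admissible $A\geq e^\kappa$.
\end{lemma}
\begin{proof}
Put $Z=(1+\tau)(1+\Pi(M-1)\Pi)$ and $A=(Z+1)/(Z-1)$, with $\tau>0$. Since $1+\tau\leq Z\leq(1+\tau)\|M\|$, we have $A\geq e^\kappa$ for small $\tau$. By Appendix \ref{app}, $MDM=D+2K$ and $D^{1/2}(M-1)D^{-1/2}$ is compact. Hence $ZDZ\geq(1+\tau)(D+2K)$ for large $L$. With $y=(A-1)\xi$ we have $\xi=(Z-1)y/2$ and $A\xi=(Z+1)y/2$, so
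\[ \Re\la A\xi,D\xi\ra=\frac14\la y,(ZDZ-D)y\ra\geq\frac12\la y,Ky\ra+\frac\tau4\la y,Dy\ra. \]
The last term is bounded below by a multiple of $\|\xi\|_D^2$.
\end{proof}

Take $v=\Theta_Au$, $\xi=Qu$ and $y=(A-1)\xi$. Then $\Im(\bar vu)=\Im(\bar yu)$, so \eqref{eq:reE} and \eqref{eq:adm} give $\Re\cE\geq\delta\|\xi\|_D^2$ provided that $|u|\leq\ph$. We enforce this constraint by letting multiplication operators compete with $\Theta_A$.

\begin{prop}\label{prop:mf}
Let $A$ be admissible and $\Theta=\Theta_A$. There are $c>0$ and a compact convex set $\cX\subset C_b^1(\bR^3)$ of non-negative functions such that the convex family
\[ \cG=\{\theta\Theta+(1-\theta)\eta:\ \tfrac12\leq\theta\leq1,\ \eta\in\cX\} \]
has the following property. Suppose that $G\in\cG$, $\|u\|_D<\infty$ and
\be\label{eq:max} \la u,G'u\ra\leq\la u,Gu\ra=1\quad\text{for all }G'\in\cG. \ee
Then $\Re\cE(u,Gu)\geq c\|Qu\|_D^2$. Moreover, $Qu=0$ implies $G=\Theta$.
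\end{prop}

\begin{proof}
The operator $\cL=\ph^{-1}D\ph=-\ph^{-2}\nabla\cdot\ph^2\nabla$ generates a Markov semigroup on $L^2(\ph^2dx)$. For parameters $0<\beta<1/2$ and $1\leq m\leq R$, chosen below, let
\[ \cM=\Big\{h\in\operatorname{dom}\cL:\ 0\leq h\leq m,\ |\cL h|\leq m,\ \int h\ph^2\leq1-\beta\Big\},\qquad\cX=\vartheta_R\cM. \]
The set $\cM$ is convex, weakly closed and invariant under the semigroup. By interior elliptic regularity it is bounded in $W^{2,p}(B_R)$ for every finite $p$. So $\cX$ is compact in $C^1_b$.

Let $G=\theta\Theta+(1-\theta)\vartheta_Rh$ and $u$ satisfy \eqref{eq:max}. Write $\xi=Qu$, $y=(A-1)\xi$ and $q=\max_{\eta\in\cX}\la u,\eta u\ra$. Since $G\geq1/2$, we have $\|u\|^2\leq2$. If $q\leq\la u,\Theta u\ra$, then \eqref{eq:max} gives $q\leq1$. Otherwise it gives $\theta=1/2$ and $q\leq2$. In both cases
\be\label{eq:q} \theta q\leq1. \ee

\emph{Step 1: consequences of $\theta<1$.} In this case $h$ attains the maximum $q$, and $q\geq\la u,\Theta u\ra\geq\|u\|^2$. On the other hand, $\sqrt q\leq\sqrt{1-\beta}\,\|u\|+\sqrt m\,\|\xi\|$. As $\|u\|^2\geq(\|\Theta\|+m)^{-1}$, we obtain
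\be\label{eq:xi} \|\xi\|\geq c_{\beta,m}>0. \ee
This proves the last assertion of the proposition.

Varying $h$ along the semigroup gives $\int\vartheta_R|u|^2\cL h\geq0$. With $w=u/\ph$, the ground state representation reads
\[ \Re\la\vartheta_Rhu,Du\ra=\int\ph^2\vartheta_Rh|\nabla w|^2+\frac12\int\vartheta_R|u|^2\cL h+\frac12\int\ph^2\nabla\vartheta_R\cdot\big(h\nabla|w|^2-|w|^2\nabla h\big). \]
Testing $\cL h$ against $h|w|^2$ gives $\|u\nabla h\|^2\leq m^2\|u\|^2+2m\|u\nabla h\|\|u\|_D$, first for compactly supported $u$. Hence $\|u\nabla h\|\leq3m\|u\|_D$ in general, and
\[ \Re\la\vartheta_Rhu,Du\ra\geq-CmR^{-1}\|u\|_D. \]

\emph{Step 2: the energy.} Multiplication operators do not contribute to $\Im(\overline{Gu}\,u)$. So for every $\theta$,
\be\label{eq:E2} \Re\cE(u,Gu)\geq\theta\Big(\Re\la A\xi,D\xi\ra-\frac g2\theta\|\Im(\bar yu)\|^2\Big)-(1-\theta)\frac{Cm}R\|u\|_D. \ee
We have $\Im(\bar yu)=\Im(\overline{(\Theta-c_A)u}\,u)$, and $\Theta-c_A$ is bounded from $L^2$ to $L^\infty$. Thus $\|\Im(\bar yu)\|\leq C$. The claim therefore follows from \eqref{eq:adm} if $\|\xi\|_D\geq C_0$, for some $C_0$ independent of $\beta,m,R$.

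Let now $\|\xi\|_D\leq C_0$, so that $\|u\|_4\leq C$. The unit ball of $\|\cdot\|_D$ is compact in $L^4$. Cover it by $L^4$-balls of radius $\beta$ around finitely many non-zero $y_j\in C_c^\infty$. Choose $m$ and $R$ so large that all the functions $(1-\beta)|y_j|^2/\|\ph y_j\|^2$ belong to $\cX$. Then \eqref{eq:q} gives $\theta\|uy_j\|^2\leq(1-\beta)^{-1}\|\ph y_j\|^2$. By H\"older's inequality,
\[ \theta\|uy\|^2\leq\|\ph y\|^2+C\beta\|\xi\|_D^2, \]
with $C$ independent of $\beta,m,R$. For small $\beta$, the bracket in \eqref{eq:E2} is thus at least $\frac\delta2\|\xi\|_D^2$. The last term of \eqref{eq:E2} vanishes if $\theta=1$. If $\theta<1$, it is absorbed by \eqref{eq:xi} once $R$ is large.
\end{proof}

\section{Weighted Bounds and Proof of Theorem \ref{thm}}\label{sec:main}

Let $\cF$ and $\cF_+\subset\cF$ be the bosonic Fock spaces over $L^2(\bR^3)$ and $\mathfrak h_+$, with vacuum $\Omega$ and number operator $\cN$. We write $a_x$ for the annihilation field on $\cF$ and $b_x$ for the one on $\cF_+$. A superscript $\leq n$ restricts to $\cN\leq n$.

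The unitary map $U_N:L^2_s(\bR^{3N})\to\cF_+^{\leq N}$ of \cite{LNSS} removes the particles in the state $\ph$. For $f,f'\in\mathfrak h_+$, it transforms $a^*(\ph)a(\ph)$, $a^*(f)a(\ph)$ and $a^*(f)a(f')$ into $N-\cN$, $b^*(f)\sqrt{N-\cN}$ and $b^*(f)b(f')$, respectively. It also transforms $\Gamma(\Theta_A)$ into $\Gamma(A)$.

In the next three propositions, $N\to\infty$ along an arbitrary subsequence. The first one rules out macroscopic deviations.

\begin{prop}\label{prop:glob}
Let $A$ be admissible, and let $\psi_N$ be normalized eigenfunctions of $H_N$ with eigenvalues $E\leq E_N+o(N)$. Then $\la\psi_N,\Gamma(\Theta_A)\psi_N\ra=e^{o(N)}$.
\end{prop}

\begin{prop}\label{prop:loc}
If moreover $E\leq E_N+\zeta$ for a fixed $\zeta$, then $\la\psi_N,\Gamma(\Theta_A)\psi_N\ra$ is bounded, and $U_N\psi_N$ has a norm convergent subsequence.
\end{prop}

\begin{prop}\label{prop:lim}
The operator $t$ is Hilbert-Schmidt. If $\psi_N$ is the positive normalized ground state of $H_N$, then $U_N\psi_N$ converges in norm to
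\[ \Xi_{\rm B}=\prod_j(1-t_j^2)^{1/4}\exp\Big(-\frac12\iint t(x,y)b_x^*b_y^*\Big)\Omega. \]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
We may assume in (i) that $\kappa>0$ and that $N$ is large. Take $A\geq e^\kappa$ from Lemma \ref{lm:adm}, so that $e^{\kappa\cN_\perp}\leq\Gamma(\Theta_A)$. Applying Proposition \ref{prop:loc} to the worst eigenfunction for each $N$, we obtain (i) uniformly for eigenfunctions.

It remains to bound the number of eigenvalues below $E_N+\zeta$ uniformly in $N$. If this number were unbounded, Bessel's inequality would let us choose inductively $N_1<N_2<\dots$ and eigenfunctions with $|\la U_{N_i}\psi_{N_i},U_{N_j}\psi_{N_j}\ra|\leq1/2$ for $i<j$. This contradicts the compactness in Proposition \ref{prop:loc}. Part (i) now follows from the triangle inequality.

The operator $e^{\kappa\cN/2}$ replaces $t$ by $e^\kappa t$ in the exponent of $\Xi_{\rm B}$. So $\la\Xi_{\rm B},e^{\kappa\cN}\Xi_{\rm B}\ra$ equals the right hand side in (ii). For $\kappa<\kappa_c$, convergence follows from Proposition \ref{prop:lim} and from (i) with a slightly larger $\kappa$. For $\kappa\geq\kappa_c$, it follows from Proposition \ref{prop:lim} and Fatou's lemma.
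\end{proof}

\section{Analysis of the Conjugated Hamiltonian}\label{sec:an}

Set $W=N^3V(N\cdot)$, $\omega=1-f(N\cdot)$ and $J=W(1-\omega)$. Then $-2N\Delta\omega=J$ and $\int J=g$. For $0<r\leq1$, let $\omega_r=\vartheta_r\omega$. As soon as $W$ is supported in $B_{r/2}$, Newton's theorem gives
\be\label{eq:om} -2N\Delta\omega_r=J-J_r,\qquad|N\omega_r|\leq\frac C{|x|}{\bf 1}_{B_r},\qquad|N\nabla\omega_r|\leq\frac C{|x|^2}{\bf 1}_{B_r}. \ee
Here $J_r=r^{-3}J_1(\cdot/r)$ is smooth, compactly supported and independent of $N$, and $\int J_r=g$.

For $\cF$-valued functions $\mathsf F,\mathsf F'$ of $(x,y)$ and a potential $w$, we write
\[ \la\mathsf F,\mathsf F'\ra_w=\frac12\iint w(x-y)\la\mathsf F_{xy},\mathsf F'_{xy}\ra,\qquad\la\mathsf F,\mathsf F'\ra_0=\frac12\int\la\mathsf F_{xx},\mathsf F'_{xx}\ra. \]
Let $\sA_{xy}=N^{-1/2}a_xa_y$, so that the interaction in $H_N$ is the form $\la\sA\Phi,\sA\Psi\ra_W$. We obtain $\sA^S$ from $\sA$ by applying $S\otimes S$ in the variables $(x,y)$.

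\subsection{Elimination of short-scale correlations}

Fix $L$. Let $c_x$ be the annihilation field of the range of $\Pi^\perp$, and let $\sC=\sA^{\Pi^\perp}=N^{-1/2}c_xc_y$. Define $\bK\geq0$ and two norms by
\begin{gather*}
\la\Phi,\bK\Psi\ra=\la\Phi,d\Gamma(\Pi^\perp D)\Psi\ra+\la\sC\Phi,\sC\Psi\ra_W,\\
\|\Psi\|_*^2=\la\Psi,(d\Gamma(D+1)+1)\Psi\ra+\|\sC\Psi\|_W^2,\qquad\|\Psi\|_1^2=\la\Psi,(d\Gamma(D+1)+1)\Psi\ra+\|\sA\Psi\|_W^2.
\end{gather*}
Put $\Lambda=N^{17/16}$ and $\bP={\bf 1}(\bK\leq\Lambda)$. This projection commutes with $\cN$ and with all operators acting on the modes in $\Pi$. It satisfies
\be\label{eq:P} \|\bP\Psi\|_*\leq\|\Psi\|_*,\qquad\sqrt N\,\|\Psi-\bP\Psi\|\leq N^{-1/32}\|\Psi\|_*. \ee

A \emph{low amplitude} is a finite sum $\sX_{xy}=\sum_\alpha\phi_\alpha(x,y)X_\alpha$ of the following kind. The $\phi_\alpha$ are the symmetrized products of two eigenfunctions $\phi_i,\phi_j$ in the range of $\Pi$. The $X_\alpha$ are polynomials of degree at most two in the creation and annihilation operators of these modes. They may depend on $N$, but they satisfy $\|X_\alpha\Psi\|\leq C\|(\cN+1)^{1/2}\Psi\|$ on $\cF^{\leq2N}$.

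The next lemma replaces $W$ by $g\delta$ through a correction of the test vector. It does not require the operator to be symmetric.

\begin{lemma}\label{lm:el}
Let $\sX,\sY$ be low amplitudes. For each $\Phi=\bP\Phi\in\cF^{\leq N}$ there is a vector $\Phi'$ such that, for large $N$,
\be\label{eq:el1} \sqrt N\|\Phi'-\Phi\|=o(1)\|\Phi\|_*,\qquad\|\Phi'\|_*\leq3\big(\|\Phi\|_*+\|\sY\Phi\|_W\big), \ee
and such that, for all $\Psi\in\cF^{\leq N}$ and each fixed $0<r\leq1$,
\be\label{eq:el2}\begin{split}
&\la\Phi',d\Gamma(\Pi^\perp D)\Psi\ra+\la(\sC+\sY)\Phi',(\sC+\sX)\Psi\ra_W\\
&\quad=\la\Phi,\bK\Psi\ra+g\la\sY\Phi,\sX\Psi\ra_0+\la\sY\Phi,\sC\Psi\ra_{J_r}+\la\sC\Phi,\sX\Psi\ra_{J_r}+O\big(\sqrt r+o(1)\big)\|\Phi\|_*\|\Psi\|_*.
\end{split}\ee
The implied constant may depend on $L$. The difference $\Phi'-\Phi$ is obtained from the vectors $Y_\alpha\Phi$ by creating two particles in the range of $\Pi^\perp$.
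\end{lemma}

\begin{proof}
All vectors below lie in $\cF^{\leq2N}$, and $\chi$ denotes a vector with $\chi=\bP\chi$. Let $\ell=N^{-3/4}$ and
\[ o_\alpha=\frac{\sqrt N}2\iint\omega_\ell(x-y)\phi_\alpha(x,y)\,c_xc_y,\qquad k=(\Pi^\perp\otimes\Pi^\perp)(\omega_\ell\phi_\alpha). \]
Since the $\phi_i$ are bounded, \eqref{eq:om} gives
\be\label{eq:k} \|k\|_2+\sup_x\|k_x\|\leq\frac{C\sqrt\ell}N,\quad\|k\|_{\rm op}\leq\frac{C\ell^2}N,\quad|k-\omega_\ell\phi_\alpha|\leq\frac{C\ell^2}N\sum_{i,j}|\phi_i(x)\phi_j(y)|. \ee
Here $k_x=k(x,\cdot)$, and the sum runs over the modes in $\Pi$.

\emph{Step 1: size of $o_\alpha$.} The Sobolev inequality in $y$ shows that, for any kernel $j$,
\be\label{eq:sob} \Big\|\iint j(x,y)c_xc_y\Psi\Big\|\leq C\sqrt N\,\|j\|_{L^2_xL^{6/5}_y}\|\bK^{1/2}\Psi\|. \ee
The roles of $x$ and $y$ may be exchanged. Hence $\|o_\alpha\Psi\|\leq C\ell^{3/2}\|\bK^{1/2}\Psi\|$. Moreover, $[o_\alpha,o_\alpha^*]=\frac N2\|k\|_2^2+Nd\Gamma(k^2)\leq C\ell/N$. Since $\Lambda\ell^{3/2}=N^{-1/16}$, we obtain
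\be\label{eq:o} \Lambda\|o_\alpha\Psi\|\leq CN^{-1/16}\|\bK^{1/2}\Psi\|,\qquad\sqrt\Lambda\,\|o_\alpha^*\chi\|\leq CN^{-1/16}\|\chi\|. \ee

\emph{Step 2: action of $\bK$.} The commutation relations give
\[ \sC_{xy}o_\alpha^*=k(x,y)+a^*(k_x)c_y+a^*(k_y)c_x+o_\alpha^*\sC_{xy}. \]
By \eqref{eq:k}, therefore,
\be\label{eq:Co} \big\|\sC o_\alpha^*\chi-\omega\phi_\alpha\chi-o_\alpha^*\sC\chi\big\|_W\leq C\sqrt\ell\,\|\chi\|. \ee
Next, $(D_x+D_y)(\omega_\ell\phi_\alpha)=N^{-1}(J-J_\ell)\phi_\alpha+j$. Here $j$ is the sum of $-2\nabla\omega_\ell\cdot(\nabla_x-\nabla_y)\phi_\alpha$ and a bounded multiple of $\omega_\ell\phi_\alpha$. Each of its terms has norm $O(\sqrt\ell/N)$ in \eqref{eq:sob}, for a suitable order of the variables. Using \eqref{eq:Co} and $J+W\omega=W$, we find
\[ \la o_\alpha^*\chi,\bK\Psi\ra=\la\bK\chi,o_\alpha\Psi\ra+\la\phi_\alpha\chi,\sC\Psi\ra_{W-J_\ell}+O(\sqrt\ell)\|\chi\|\|\bK^{1/2}\Psi\|. \]
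The first term on the right is controlled by \eqref{eq:o}.

To replace $J_\ell$ by $J_r$, write $J_\ell-J_r=-2\nabla\cdot p$ with $p=N\nabla(\omega_r-\omega_\ell)$. Then $\|p\|_2\leq C\ell^{-1/2}$, $\|p\|_1\leq Cr$ and $\|p\|_{6/5}\leq C\sqrt r$. We integrate by parts in $x$. If the derivative falls on $\phi_\alpha$, \eqref{eq:sob} gives the bound $C\sqrt r\|\chi\|\|\bK^{1/2}\Psi\|$. If it falls on $c_x$, we put $j=p\,\phi_\alpha$ and use Cauchy-Schwarz together with
\[ \frac1N\int\|a^*(j_x)\chi\|^2dx\leq\Big(\frac{\|j\|_2^2}N+2\|j\|_{\rm op}^2\Big)\|\chi\|^2\leq C\Big(\frac1{N\ell}+r^2\Big)\|\chi\|^2. \]
Altogether,
\be\label{eq:Ko} \la o_\alpha^*\chi,\bK\Psi\ra=\la\phi_\alpha\chi,\sC\Psi\ra_{W-J_r}+O\big(\sqrt r+N^{-1/16}\big)\|\chi\|\|\bK^{1/2}\Psi\|. \ee

\emph{Step 3: the test vector.} Set $\Upsilon=\sum_\alpha o_\alpha^*Y_\alpha\Phi$ and $\Phi'=\Phi-\Upsilon$. Note that $Y_\alpha\Phi=\bP Y_\alpha\Phi$ and $\|Y_\alpha\Phi\|\leq C\|\Phi\|_*$. The first claim in \eqref{eq:el1} follows from \eqref{eq:o}. For the second, apply \eqref{eq:Ko} with $\Psi=\Upsilon$ and a small fixed $r$. The $J_r$-term is at most $C_r\sqrt N\|\Upsilon\|\|\Phi\|_*$, so $\|\bK^{1/2}\Upsilon\|\leq\|\sY\Phi\|_W+\|\Phi\|_*$ for large $N$. The remaining part of $\|\Upsilon\|_*$ is at most $C\sqrt N\|\Upsilon\|$. This proves \eqref{eq:el1}.

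The left side of \eqref{eq:el2} equals $\la\Phi',\bK\Psi\ra+\la\sC\Phi',\sX\Psi\ra_W+\la\sY\Phi',(\sC+\sX)\Psi\ra_W$. We write $\simeq$ for equality up to the error in \eqref{eq:el2}. By \eqref{eq:el1}, we may replace $\sY\Phi'$ by $\sY\Phi$. Then we use the following three relations:
\begin{align*}
\la\sY\Phi,\sC\Psi\ra_W-\la\Upsilon,\bK\Psi\ra&\simeq\la\sY\Phi,\sC\Psi\ra_{J_r},\\
\la\sY\Phi,\sX\Psi\ra_W-\la\sC\Upsilon,\sX\Psi\ra_W&\simeq\la\sY\Phi,\sX\Psi\ra_J\simeq g\la\sY\Phi,\sX\Psi\ra_0,\\
\la\sC\Phi,\sX\Psi\ra_W&\simeq\la\sC\Phi,\sX\Psi\ra_{J_r}.
\end{align*}
The first is \eqref{eq:Ko}. The second follows from \eqref{eq:Co}, because
\[ |\la\sC Y_\alpha\Phi,o_\alpha\sX\Psi\ra_W|\leq C\sqrt{\Lambda N}\,\ell^{3/2}\|\Phi\|_*\|\Psi\|_*. \]
In the third, \eqref{eq:P} allows us to replace $\Psi$ by $\bP\Psi$ on both sides. We then apply \eqref{eq:Ko} to the pair $X_\alpha\bP\Psi$, $\Phi$. Its left side is negligible by \eqref{eq:o}, since $\|\bK\Phi\|\leq\sqrt\Lambda\|\Phi\|_*$. Adding the three relations gives \eqref{eq:el2}.
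\end{proof}

\subsection{Proof of Proposition \ref{prop:glob}}

Let $G_N$ maximize $\la\psi_N,\Gamma(G)\psi_N\ra$ over the compact family $\cG$ of Proposition \ref{prop:mf}. The maximum $I_N$ is at least $\la\psi_N,\Gamma(\Theta)\psi_N\ra\geq1$. It suffices to show that every subsequence has a further subsequence along which $N^{-1}\log I_N\to0$. So we may assume that the parameters $(\theta_N,\eta_N)$ of $G_N$ converge. Symbols without the index $N$ denote the corresponding limits.

\emph{Step 1: a priori bound.} Write $G_N=T_N^*T_N$, where
\[ T_N=S_N\sqrt{\rho_N},\quad\rho_N=\theta_Nc_A+(1-\theta_N)\eta_N,\quad S_N=\big(1+\theta_N\rho_N^{-1/2}(\Theta-c_A)\rho_N^{-1/2}\big)^{1/2}. \]
The finite rank operators $S_N^{\pm1}-1$ converge in norm as maps from $L^2$ into $L^\infty$ and into the form domain of $D$. The functions $\rho_N\geq1/2$ converge in $C_b^1$. Multiplication by $\rho_N$ commutes with the interaction. So the unit vector $\Psi=I_N^{-1/2}\Gamma(T_N)\psi_N$ satisfies
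\be\label{eq:eig} \la\Phi,d\Gamma(D+\cD_N)\Psi\ra+\la\sA^{S_N^*}\Phi,\sA^{S_N^{-1}}\Psi\ra_W=(E-\mu N)\la\Phi,\Psi\ra \ee
for all $N$-particle vectors $\Phi$ in the form domain, where $\cD_N=T_N(D-g\ph^2)T_N^{-1}-D$. We have
\[ |\la z',\cD_Nz\ra|\leq C\big(\|z'\|\|z\|_D+\|z'\|_D\|z\|\big). \]
The forms $\cD_N$ converge in norm on the form domain of $D$, and the limit $\cD$ is compact there by the last bound.

If $R:L^2\to L^\infty$ and $R':L^2\to L^2$ are bounded, then
\be\label{eq:RR} \|W^{1/2}(R\otimes R')\|\leq\|V\|_1^{1/2}\|R\|_{2\to\infty}\|R'\|. \ee
In particular, $\|(\sA^{S_N^{\pm1}}-\sA)\Psi\|_W^2\leq CN$. The real part of \eqref{eq:eig} with $\Phi=\Psi$ therefore gives
\be\label{eq:ap} \|\Psi\|_1^2\leq C_1N\|\Psi\|^2. \ee

\emph{Step 2: the de Finetti measure.} By \eqref{eq:ap} and Theorem \ref{thm:df}, we may assume that $\Psi$ has a de Finetti measure $\nu$. For bounded operators $Y_N\to Y$, the binomial expansion gives
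\be\label{eq:tilt} \la\Psi,\Gamma(1+Y_N/N)\Psi\ra\to\int e^{\la z,Yz\ra}d\nu(z). \ee
Put $u=T^{-1}z$, so that $\la u,Gu\ra=1$. For $G'\in\cG$ and $p>0$, the operator $G_N+\frac pN(G'-G_N)$ lies in $\cG$ when $N\geq p$. Maximality of $G_N$ and \eqref{eq:tilt} give $\int e^{p(\la u,G'u\ra-1)}d\nu\leq1$. We let $p\to\infty$, for $G'$ in a countable dense subset of $\cG$. This shows that \eqref{eq:max} holds $\nu$-almost everywhere.

Step 1 also applies with $S_N$ replaced by $(1+\frac pN\Pi D)S_N$, with a constant $C_1$ that does not depend on $p$ and $L$ when $N$ is large. Expanding as in \eqref{eq:tilt}, we obtain
\[ \int\big(\la z,\Pi Dz\ra-C_1\big)e^{2p\la z,\Pi Dz\ra}d\nu\leq0. \]
Letting $p\to\infty$ and then $L\to\infty$, we find that
\be\label{eq:supp} \la z,Dz\ra\leq C_1\quad\text{for $\nu$-almost every }z. \ee

\emph{Step 3: the energy.} We write $\delta_L$ for quantities that vanish as $L\to\infty$. Consider the low amplitudes $\sX=\sA^{\Pi S_N^{-1}\Pi}$ and $\sY=\sA^{\Pi S_N\Pi}$, and the remainders
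\[ \sM=\sA^{S_N^{-1}}-\sC-\sX,\qquad\sM'=\sA^{S_N}-\sC-\sY. \]
These four amplitudes, as well as $\sA-\sC$, are built from operators of the type \eqref{eq:RR}. Their norms can thus be computed from $\nu$. For example,
\[ \lim_{N\to\infty}\frac1N\|\sM\Psi\|_W^2=\frac{\|V\|_1}2\int\big\|(S^{-1}z)^2-(\Pi^\perp z)^2-(\Pi S^{-1}\Pi z)^2\big\|^2d\nu=\delta_L. \]
The last equality uses \eqref{eq:supp}, the convergence $\Pi z\to z$ in $L^4$ and dominated convergence. The same holds for $\sM'$. Similarly, $\|\sX\Psi\|_W^2$, $\|\sY\Psi\|_W^2$ and $\|\Psi\|_*^2$ are at most $CN$ for large $N$, with $C$ independent of $L$.

Apply Lemma \ref{lm:el} to $\Phi=\bP\Psi$. The vector $\Phi'$ has $N$ particles, and $\|\Phi'-\Psi\|+\|\Phi-\Psi\|\to0$. Hence the bounds for $\sY\Psi$ and $\sM'\Psi$ carry over to $\Phi$ and $\Phi'$. In particular, $\|\Phi'\|_*^2\leq CN$ with $C$ independent of $L$.

Now test \eqref{eq:eig} with $\Phi'$. Up to errors $(\delta_L+o(1))N$, we may drop $\sM$ and $\sM'$ and replace $\cD_N$ by $\Pi\cD\Pi$. Then \eqref{eq:el2} applies, and $\la\Phi,\bK\Psi\ra\geq0$. The two $J_r$-terms are matrix elements of bounded two-body operators. After division by $N$, their limits are bounded by
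\[ C\|J_r\|_1\int\|z\|_D^2\|\Pi^\perp z\|_4^2\,d\nu=\delta_L, \]
uniformly in $r$. We let $N\to\infty$, then $r\to0$, and then $L\to\infty$. The result is
\[ \Re\int\Big(\la z,(D+\cD)z\ra+\frac g2\int\big(\overline{Sz}\,S^{-1}z\big)^2dx\Big)d\nu\leq e_{\rm GP}-\mu=-\frac g2\int\ph^4. \]
Since $\overline{Sz}\,S^{-1}z=\overline{Gu}\,u$, this says that $\int\Re\cE(u,Gu)\,d\nu\leq0$.

\emph{Step 4: conclusion.} By Proposition \ref{prop:mf}, $Qu=0$ almost everywhere and $G=\Theta$. Thus $\theta=1$ or $\theta\Theta+(1-\theta)\eta=\Theta$ with $\theta<1$, and the latter is excluded by \eqref{eq:xi}. So $T=\Theta^{1/2}$, and $\nu$ is supported on the multiples of $\ph$. Finally, $1=\|\psi_N\|^2=I_N\la\Psi,\Gamma((T_NT_N^*)^{-1})\Psi\ra$, and Jensen's inequality gives
\[ \frac1N\log I_N\leq\frac1N\la\Psi,d\Gamma(\log T_NT_N^*)\Psi\ra\to\la\ph,(\log\Theta)\ph\ra=0.\qed \]

\subsection{The renormalized excitation Hamiltonian}\label{sec:ren}

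From now on $E\leq E_N+\zeta$. Fix $\tau>0$ such that $e^{\tau'}A$ is admissible for $0\leq\tau'\leq8\tau$. We let $T$ be either $e^{2\tau}A^{1/2}$ or the identity. In both cases $T^2$ is admissible, and $T-c_T$ has finite rank for a constant $c_T$.

To work with a polynomial Hamiltonian, we set
\[ \Xi=d_\cN U_N\psi_N,\qquad d_n=\prod_{j<n}(1-j/N)^{1/2}\leq1. \]
The rules for $U_N$ show that $\widehat H\Xi=(E-\mu N)\Xi$. Here $\widehat H$ arises from the normal ordered operator $H_N-\mu N$ by writing $a_x=\ph(x)a_0+b_x$ and substituting
\[ a_0^*\to\sqrt N,\qquad a_0\to\frac{N-\cN}{\sqrt N},\qquad a_0^2\to\frac{(N-\cN)(N-\cN-1)}N, \]
with the functions of $\cN$ placed on the right. The operator $\widehat H$ is a polynomial of degree six on $\cF_+$, and it leaves $\cF_+^{\leq N}$ invariant.

For a small fixed $s>0$, let
\[ \sigma^0(x,y)=-N\omega_s(x-y)\ph(x)\ph(y),\qquad\sigma_N=Q\sigma^0Q,\qquad\gamma_N=\sqrt{1+\sigma_N^2}. \]
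By \eqref{eq:om}, the functions $\sigma_N(x,\cdot)$ and $(\gamma_N-1)(x,\cdot)$ have $L^2$-norm at most $C\sqrt s\,\ph(x)$. Also $|\gamma_N\sigma_N-\sigma^0|\leq C\ph(x)\ph(y)$ pointwise, and $\sigma_N$ converges in Hilbert-Schmidt norm to some $\sigma$. With $B_N=\frac12\iint(\operatorname{arsinh}\sigma_N)(b_x^*b_y^*-b_xb_y)$, we have
\[ \tilde b_x:=e^{-B_N}b_xe^{B_N}=b(\gamma_{N,x})+b^*(\sigma_{N,x}). \]
The unitaries $e^{B_N}$ converge strongly to the transformation $e^B$ defined by $\sigma$.

Let $T'=e^{j\tau}A^{1/2}$ with $0\leq j\leq4$. The operator $\Gamma(T')B_N\Gamma(T')^{-1}$ is bounded by $C\sqrt s(\cN+1)$ and changes $\cN$ by two. So its $n$-th power, applied after $e^{-\tau\cN}$, has norm at most $(C\sqrt s\,n)^n$. Summing the exponential series gives, for small $s$,
\be\label{eq:cmp} \|\Gamma(T')e^{\pm B_N}\Phi\|\leq2\|e^{\tau\cN}\Gamma(T')\Phi\|. \ee

We now expand the polynomial operator
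\[ \bL=\Gamma(T)e^{-B_N}\big(\widehat H-E+\mu N\big)e^{B_N}\Gamma(T)^{-1}. \]
For fixed $N$, $D^{1/2}\sigma_N$ is Hilbert-Schmidt, so the computation is legitimate on vectors in the form domain with finitely many particles. Let $\sZ_{xy}=\ph(x)\tilde b_y+\ph(y)\tilde b_x$. In the statement below, $\sZ$ is formed with the limit $\sigma$, and
\[ \sZ^-=c_T^2\,\Gamma(T)\sZ\Gamma(T)^{-1},\qquad\sZ^+=c_T^{-2}\,\Gamma(T)^{-1}\sZ\Gamma(T). \]
For a potential $w$, let $K_w$ be the compression to $\mathfrak h_+$ of the operator with kernel $\ph(x)w(x-y)\ph(y)$.

\begin{lemma}\label{lm:exp}
There is an $N$-independent operator $\bH=d\Gamma(D+h)+\frac12\iint k(b_x^*b_y^*+b_xb_y)$, with $h,k$ real and symmetric and
\be\label{eq:hk} \|h-K\|+\|k-K_{J_s}\|_{\rm HS}\leq C\sqrt s, \ee
such that the following holds. Let $\bH_T=\Gamma(T)\bH\Gamma(T)^{-1}$. For $0<\eps<1/2$ and $\Phi,\Psi\in\cF_+^{\leq\eps N+3}$,
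\be\label{eq:exp}\begin{split}
\la\Phi,\bL\Psi\ra={}&\la\Phi,(\bH_T+\lambda_N)\Psi\ra+\la(\sA+\sZ^+)\Phi,(\sA+\sZ^-)\Psi\ra_W\\
&-g\la\sZ^+\Phi,\sZ^-\Psi\ra_0+O\big(\sqrt\eps+o(1)\big)\|\Phi\|_1\|\Psi\|_1,
\end{split}\ee
where $\lambda_N$ is a bounded real sequence. Moreover, on $\cF_+^{\leq N}$,
\be\label{eq:crude} |\la\Phi,(\bL-d\Gamma(D))\Psi\ra|\leq N^C\|\Phi\|_1\|\Psi\|. \ee
\end{lemma}

\begin{proof}
We first take $T=1$ and keep $\sigma_N$ in $\sZ$. Call a term \emph{negligible} if it obeys the error bound in \eqref{eq:exp}. Write $\tilde\cN=e^{-B_N}\cN e^{B_N}$, and $\ph\ph$ for $\ph(x)\ph(y)$.

\emph{Step 1: the interaction.} After the transformation, the interaction is $\la\sB\Phi,(\sB+\sr')\Psi\ra_W$, where
\[ \sB=\sqrt N\ph\ph+\sZ+\frac{\tilde b_x\tilde b_y}{\sqrt N},\qquad\sr'=-\frac{\ph\ph}{\sqrt N}\Big(2\tilde\cN+1-\frac{\tilde\cN(\tilde\cN+1)}N\Big)-\frac{\sZ\tilde\cN}N. \]
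Normal ordering gives $\tilde b_x\tilde b_y=\sigma^0+b_xb_y+\sqrt N\sr$. Here $\sqrt N\sr$ consists of a function bounded by $C\ph\ph$ and of normal ordered quadratic terms. Each of the latter contains a factor $b^\sharp(j_x)$ or $b^\sharp(j_y)$, with $j$ Hilbert-Schmidt and $\sup_x\|j_x\|\leq C$. Consequently,
\be\label{eq:r}\begin{gathered}
\|\sr\Psi\|_W+\|\sr'\Psi\|_W\leq CN^{-1/2}\|(\cN+1)\Psi\|\leq C\sqrt\eps\,\|\Psi\|_1,\\
\|\sZ\Psi\|_W\leq C\|(\cN+1)^{1/2}\Psi\|.
\end{gathered}\ee
On the support of $W$ we have $\sB=\sB_0+\sA+\sZ+\sr$, with $\sB_0=\sqrt N(1-\omega)\ph\ph$. By \eqref{eq:r}, the terms involving $\sr$ or $\sr'$ are negligible unless they are paired with $\sB_0$. The pairing of $\sB_0$ with $\sB-\sB_0$ equals
\[ \sqrt N\,\tilde b\big((J*\ph^2)\ph\big)+\frac12\iint J\ph\ph\,(\tilde b_x\tilde b_y-\sigma^0), \]
and its adjoint also occurs. We have $\|J*\ph^2-g\ph^2\|_\infty\leq C/N$. So the pairing of $\sB_0$ with $\sr'$ is $-g\|\ph\|_4^4(\tilde\cN+\frac12)$, up to negligible terms.

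\emph{Step 2: the one-body part.} This part equals
\[ e^{-B_N}d\Gamma(D-K)e^{B_N}-g\|\ph\|_4^4(N-\tilde\cN)-g\sqrt N\big(\tilde b(\ph^3)+\tilde b^*(\ph^3)\big)+gN^{-1/2}\tilde b^*(\ph^3)\tilde\cN. \]
The last term is negligible. The linear terms and the multiple of $\tilde\cN$ cancel those of Step 1, up to negligible errors. Note that $2e^{-B_N}d\Gamma(K)e^{B_N}$ is the form $g\la\sZ\,\cdot,\sZ\,\cdot\ra_0$. We thus obtain \eqref{eq:exp} with some constant $\lambda_N$, and with $\bH$ replaced by the normal ordered form of
\be\label{eq:HN} e^{-B_N}\Big(d\Gamma(D+K)+\frac12\iint K_J(b_x^*b_y^*+b_xb_y)\Big)e^{B_N}. \ee

\emph{Step 3: the constant.} The vacuum expectation of \eqref{eq:HN} is $\tr\sigma_ND\sigma_N+\iint J\ph\ph\,\sigma^0+O(1)$. The second term cancels the $\sigma^0$-terms of Step 1. The ground state representation gives $\tr\sigma_ND\sigma_N=N^2\iint|\nabla\omega_s|^2\ph^2\ph^2+O(1)$. Hence
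\[ \lambda_N=N\iint v(x-y)\ph^2(x)\ph^2(y)-gN\|\ph\|_4^4+\mu N-E+O(1), \]
where $v=N|\nabla\omega_s|^2+\frac12W(1-\omega)^2$. By \eqref{eq:om}, $\int v=g/2+O(N^{-1})$ and $\int|x|^2v=O(N^{-1})$. Since $v$ is even and $\ph^2\in H^1$, we get $\lambda_N=Ne_{\rm GP}-E+O(1)$. This is bounded by \eqref{eq:EN}.

\emph{Step 4: the quadratic part.} Dropping the index $N$ on $\gamma$ and $\sigma$, the coefficients of \eqref{eq:HN} are
\begin{align*}
D+h_N&=\gamma(D+K)\gamma+\sigma(D+K)\sigma+\gamma K_J\sigma+\sigma K_J\gamma,\\
k_N&=\gamma(D+K)\sigma+\sigma(D+K)\gamma+\gamma K_J\gamma+\sigma K_J\sigma.
\end{align*}
From $D\ph=0$ and \eqref{eq:om} we find $D\sigma_N=\frac12(K_{J_s}-K_J)+QF_NQ$, where
\[ F_N(x,y)=2N\nabla\omega_s(x-y)\cdot\nabla\ph(x)\ph(y). \]
Thus $D\sigma_N$ is bounded uniformly in $N$ and $s$. The kernel of $F_N+F_N^*$ contains the difference $\nabla\ph(x)\ph(y)-\ph(x)\nabla\ph(y)$. Since $\ph\in H^2\cap W^{1,\infty}$, its Hilbert-Schmidt norm is $O(\sqrt s)$. Therefore $D\sigma_N+\sigma_ND+K_J=K_{J_s}+O(\sqrt s)$ in that norm.

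Write $\gamma_N-1=\sigma_N^2(1+\gamma_N)^{-1}$. Then each remaining term of $h_N-K$ and of $k_N$ is a product of bounded operators with at least one factor $\sigma_N$. This gives \eqref{eq:hk} for $h_N$ and $k_N$. As $N\to\infty$, $K_J\to K$ strongly, $F_N$ converges in operator norm, and $F_N+F_N^*$ converges in Hilbert-Schmidt norm. Hence $h_N$ converges in norm to some $h$, and $k_N$ converges in Hilbert-Schmidt norm to some $k$. Passing to the limits in $h_N$, $k_N$ and $\sZ$ produces negligible errors.

\emph{Step 5: the weight.} We have $\Gamma(T)^{\pm1}b_x\Gamma(T)^{\mp1}=c_T^{\mp1}b_x+b(j_x)$, where $j$ has finite rank and $\sup_x\|j_x\|\leq C$. So conjugation preserves the form of every remainder above, and \eqref{eq:r} remains valid. It turns $\sA$ into $c_T^{\mp2}\sA$ plus a term of the same type as $\sr$. This proves \eqref{eq:exp} for general $T$.

For \eqref{eq:crude}, we put the whole factor $W$ on the side of $\Phi$ and use Cauchy-Schwarz in $L^2(dx\,dy)$. The Sobolev inequality gives $\|Wb_xb_y\Phi\|\leq N^C\|V\|_3\|\Phi\|_1$. All other terms have coefficients that are polynomially bounded in $N$.
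\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}

\emph{Step 1: localization.} Let $0<\eps\leq\min(\tau,1/4)$, and set
\[ \widehat\Xi=\Gamma(T)e^{-B_N}\Xi,\qquad\Psi={\bf 1}(\cN\leq\eps N)\widehat\Xi. \]
Proposition \ref{prop:glob} for $e^{8\tau}A$ and \eqref{eq:cmp} give $\|e^{\tau\cN}\widehat\Xi\|\leq e^{o(N)}$. So the part of $\widehat\Xi$ with $\cN\geq\eps N-6$ is exponentially small in $N$. Since $\bL\widehat\Xi=0$, we have $\bL\Psi=[\bL,{\bf 1}(\cN\leq\eps N)]\widehat\Xi$. The commutator involves only the sectors with $|\cN-\eps N|\leq6$, and $d\Gamma(D)$ drops out of it. By \eqref{eq:crude},
\be\label{eq:LPsi} \la\Phi,\bL\Psi\ra=o(1)\|\Phi\|_1. \ee
Take $\Phi=\Psi$ and use \eqref{eq:exp}. Since $\Re\bH_T\geq d\Gamma(D)-C(\cN+1)$, we obtain for small $\eps$
\be\label{eq:ap2} \|\Psi\|_1^2\leq C_2\|(\cN+1)^{1/2}\Psi\|^2+o(1), \ee
with $C_2$ independent of $\eps$.

\emph{Step 2: the effective equation.} Let $\bH_T^L$, $\sX$ and $\sY$ be obtained from $\bH_T$, $\sZ^-$ and $\sZ^+$ by compressing their one-body coefficients with $\Pi$. Then $\sX$ and $\sY$ are low amplitudes. Apart from $D$, the coefficients are bounded operators, and those that occur in pairing terms or in the creation part of $\sZ^\pm$ are Hilbert-Schmidt. Hence
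\begin{gather}
|\la\Phi,(\bH_T-\bH_T^L-d\Gamma(\Pi^\perp D))\Psi\ra|\leq\delta_L\|(d\Gamma(D)+1)^{1/2}\Phi\|\,\|(d\Gamma(D)+1)^{1/2}\Psi\|,\label{eq:HL}\\
\|(\sZ^--\sX)\Psi\|_W+\|(\sZ^+-\sY)\Psi\|_W\leq\delta_L\|\Psi\|_1,\nonumber
\end{gather}
and the second bound also holds for $\|\cdot\|_0$. On $\cF_+^{\leq\eps N+3}$, \eqref{eq:RR} gives $\|(\sA-\sC)\Psi\|_W\leq C_L\sqrt\eps\|\Psi\|_1$. So $\|\cdot\|_1$ and $\|\cdot\|_*$ agree up to a factor two when $\eps$ is small.

Let $\Phi=\bP\Phi\in\cF_+^{\leq\eps N}$, and let $\Phi'$ be as in Lemma \ref{lm:el}. Then $\Phi'\in\cF_+^{\leq\eps N+3}$ and $\|\Phi'\|_1\leq C\|\Phi\|_1$, with $C$ independent of $L$. We test \eqref{eq:LPsi} with $\Phi'$, insert \eqref{eq:exp} and the preceding bounds, and apply \eqref{eq:el2}. In the terms that act only on the modes in $\Pi$, \eqref{eq:el1} lets us replace $\Phi'$ by $\Phi$. The two terms $\pm g\la\sY\Phi,\sX\Psi\ra_0$ cancel. The $J_r$-terms are at most $C_{L,r}\sqrt\eps\|\Phi\|_1\|\Psi\|_1$. We arrive at
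\be\label{eq:eff} |\la\Phi,(\bK+\bH_T^L+\lambda_N)\Psi\ra|\leq\big(\delta_L+C_L\sqrt r+C_{L,r}\sqrt\eps+o(1)\big)\|\Phi\|_1\|\Psi\|_1+o(1)\|\Phi\|_1. \ee
The bracket becomes arbitrarily small if we choose $L$, $r$, $\eps$ and $N$ in this order.

\emph{Step 3: positivity.} Replace $b_x$ by $z(x)$ in $\Re\bH_T$, and put $\xi=T^{-1}z$ and $v=T^2\xi$. The resulting symbol is
\[ \Re\Big(\la v,(D+h)\xi\ra+\frac12\iint k\,(\bar v\otimes\bar v+\xi\otimes\xi)\Big). \]
If $h$ and $k$ are replaced by $K$, it becomes
\[ \Re\Big(\la v,D\xi\ra+\frac g2\int\ph^2(\bar v+\xi)^2\Big)\geq\Re\la v,D\xi\ra-\frac g2\|\ph(v-\xi)\|^2\geq\delta\|\xi\|_D^2, \]
because $T^2$ is admissible. This replacement costs at most $C\sqrt s\|\xi\|_D^2$, by \eqref{eq:hk} and the bound $|\widehat J_s(p)-g|\leq Cs|p|$. We fix $s$ so small that the symbol is at least $c\|z\|_D^2$ for both choices of $T$. A normal ordered quadratic operator in finitely many modes is bounded below if its symbol is non-negative. Therefore
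\be\label{eq:pos} \Re\bH_T^L\geq c\,d\Gamma(\Pi D)-C_L, \ee
with $c>0$ independent of $L$.

\emph{Step 4: conclusion.} Take $\Phi=\bP\Psi$ in \eqref{eq:eff}. Since $\bP$ commutes with $\bK+\bH_T^L$, \eqref{eq:pos} bounds the left side from below by $c\|\cN^{1/2}\Phi\|^2-C_L\|\Psi\|^2$. By \eqref{eq:P}, $\|\cN^{1/2}(\Psi-\Phi)\|=o(1)\|\Psi\|_1$. Combining this with \eqref{eq:ap2}, and making the bracket in \eqref{eq:eff} small, we get
\[ \|\cN^{1/2}\Psi\|^2\leq C_3\|\Psi\|^2+1 \]
for large $N$. We also have $\|{\bf 1}(\cN\leq n)\Psi\|\leq\|T\|^n$. Choosing $n>2C_3$ yields $\|\Psi\|\leq C$, and hence $\|\widehat\Xi\|\leq C$.

For $T=e^{2\tau}A^{1/2}$, \eqref{eq:cmp} now gives $\|e^{\tau\cN}\Gamma(A^{1/2})\Xi\|\leq C$. For $n\leq\eps N$ we have $d_n^{-1}\leq e^{\tau n}$. So the part of $\Gamma(A^{1/2})U_N\psi_N$ with $\cN\leq\eps N$ is bounded. The remaining part is exponentially small by Proposition \ref{prop:glob} for $e^{8\tau}A$. This proves the first claim.

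Finally, take $T=1$. The bound just proved for $e^{-B_N}\Xi$ and \eqref{eq:ap2} show that $\|\Psi\|_1\leq C$, uniformly in small $\eps$. Since $d\Gamma(D)$ has compact resolvent on $\cF_+$, a subsequence of $\Psi$ converges. The differences $\Psi-e^{-B_N}\Xi$ and $\Xi-U_N\psi_N$ tend to zero, and $e^{B_N}\to e^B$ strongly. So $U_N\psi_N$ converges along this subsequence. \qed

\subsection{Proof of Proposition \ref{prop:lim}}

Let $\Xi_\infty$ be the limit of $U_N\psi_N$ along a subsequence on which $\lambda_N$ converges as well. It suffices to show that $\Xi_\infty=\Xi_{\rm B}$. We take $T=1$.

\emph{Step 1: the limiting equation.} By \eqref{eq:HL} and \eqref{eq:pos}, $\bH\geq c\,d\Gamma(D)-C$. So $\bH$ has compact resolvent. As $h$ is bounded and $k$ is Hilbert-Schmidt, the polynomials in the $b^*(\phi_j)$ applied to $\Omega$ form a core for $\bH$. For such a vector $\Phi$ and large $L$, we have $\bK\Phi=0$, and $\bH^L\Phi\to\bH\Phi$ as $L\to\infty$. In \eqref{eq:eff} we let $N\to\infty$, $\eps\to0$, $r\to0$ and $L\to\infty$. This shows that $e^{-B}\Xi_\infty$ is an eigenvector of $\bH$.

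\emph{Step 2: the ground state of $\bH$.} Let $\tilde b=e^{-B}be^B$. By Step 4 of Lemma \ref{lm:exp}, $D\sigma_N$ and $D(\gamma_N-1)$ are bounded and converge strongly. So the commutator of \eqref{eq:HN} with a transformed field passes to the limit. For real $f\in\mathfrak h_+\cap\operatorname{dom}D$ we obtain
\[ [\bH,\tilde b(f)]=-\tilde b((D+K)f)-\tilde b^*(Kf) \]
on vectors in the domain of $d\Gamma(D)$ with finitely many particles.

Let $E_\infty\phi=e\phi$ with $\phi$ real, and let $f=D^{1/2}\phi$. Then $DMf=ef$ and $(D+2K)f=eMf$. Consequently,
\[ \mathsf q=\tilde b((M+1)f)+\tilde b^*((M-1)f)\quad\text{satisfies}\quad[\bH,\mathsf q]=-e\,\mathsf q. \]
Let $\Xi^0$ be a ground state of $\bH$, with energy $\lambda$. For $\Phi$ in the core,
\[ \la(\bH-\lambda+e)\Phi,\mathsf q\Xi^0\ra=\la(\bH-\lambda)\mathsf q^*\Phi,\Xi^0\ra=0. \]
Since $e>0$, this forces $\mathsf q\Xi^0=0$. The functions $(M+1)f$ span a dense subspace of $\mathfrak h_+$. Hence $(b(f')+b^*(tf'))e^B\Xi^0=0$ for all real $f'\in\mathfrak h_+$.

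This recursion determines $e^B\Xi^0$ from its vacuum component, and the two-particle component is a non-zero multiple of the kernel of $t$. Thus $t$ is Hilbert-Schmidt, and $e^{-B}\Xi_{\rm B}$ is the unique ground state of $\bH$.

\emph{Step 3: positivity.} Represent $\cF_+$ as the $L^2$-space of the Gaussian process $x(f)=b(f)+b^*(f)$, $f\in\mathfrak h_+$ real, with $\Omega=1$. In the eigenmodes of $M$, the vector $\Xi_{\rm B}$ is a product of normalized Gaussians proportional to $\exp(-(M_j-1)x_j^2/4)$, where $M_j$ are the eigenvalues of $M$. Since $M-1$ is Hilbert-Schmidt, Kakutani's theorem shows that $\Xi_{\rm B}>0$ almost everywhere.

For real $f\in C_c^\infty\cap\mathfrak h_+$, the map $U_N$ transforms multiplication by $N^{-1/2}\sum_i(f/\ph)(x_i)$ into
\[ b^*(f)\sqrt{1-\cN/N}+\sqrt{1-\cN/N}\,b(f)+N^{-1/2}d\Gamma(Q(f/\ph)Q). \]
This converges to $x(f)$ on each sector of $\cF_+$. Because $\ph^{\otimes N}$ and $\psi_N$ are non-negative, we obtain $\la p^2\Omega,\Xi_\infty\ra\geq0$ for every real polynomial $p$ in these fields. Such polynomials are dense in the real $L^4$-space of the Gaussian measure, so $\Xi_\infty\geq0$.

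It follows that $\la\Xi_{\rm B},\Xi_\infty\ra>0$. The eigenvector $e^{-B}\Xi_\infty$ is thus not orthogonal to the unique ground state of $\bH$. Therefore $\Xi_\infty=\Xi_{\rm B}$. \qed

\appendix
\section{Properties of the Gross-Pitaevskii Functional and Other Tools}\label{app}

Under Assumption \ref{ass}, $\cE_{\rm GP}$ has a unique positive normalized minimizer $\ph$. It solves $D\ph=0$, it belongs to $H^2\cap C^2$, and $\ph$ and $\nabla\ph$ decay exponentially. See \cite{LSY} and \cite[Appendix A]{BSS1}, or the summary in \cite[Theorem A.1]{BBR}. Moreover,
\be\label{eq:EN} |E_N-Ne_{\rm GP}|\leq C. \ee
The lower bound is \cite[Theorem 1.1]{BSS1} and the upper bound is in \cite{NNRT}; see also \cite[Section 3]{BBR}.

Since $V_{\rm ext}$ is confining, $D\geq0$ has compact resolvent and bounded eigenfunctions, and its kernel is spanned by $\ph$. Its form domain embeds continuously into $H^1$, and compactly into $L^2$ and $L^4$. The ground state representation is $\la\ph w,D\ph w\ra=\int\ph^2|\nabla w|^2$.

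On $\mathfrak h_+$ we have $D^2\leq E_\infty^2\leq(D+\|K\|)^2$. Operator monotonicity of the square root gives $0\leq E_\infty-D\leq\|K\|$. Therefore $M-1=D^{-1/2}(E_\infty-D)D^{-1/2}$ is compact and non-negative, and $D^{1/2}(M-1)D^{-1/2}=(E_\infty-D)D^{-1}$ is compact. The definition of $M$ gives $MDM=D+2K$ as forms. In particular, $M\neq1$.

We use the quantum de Finetti theorem in the following form; see \cite[Section 2]{LNR}.

\begin{theorem}\label{thm:df}
Let $\Psi_N\in L^2_s(\bR^{3N})$ be unit vectors with $\la\Psi_N,d\Gamma(D)\Psi_N\ra\leq CN$. Then there is a probability measure $\nu$ on the unit sphere of $L^2(\bR^3)$ such that, along a subsequence and for every $k$, the normalized $k$-particle density matrices of $\Psi_N$ converge in trace norm to $\int|z^{\otimes k}\ra\la z^{\otimes k}|\,d\nu(z)$.
\end{theorem}

\end{document}
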